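\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dec}{\mathbf{d}_{H_0}}
\newcommand{\dhA}{\mathbf{d}_{H_0}\mathcal{A}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ann}{Ann}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Free arrangements and ranks of cokernel modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
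Abe and Yoshinaga proved that an arrangement is free exactly when its
multirestriction is free and the second coefficients of the two
characteristic polynomials agree. We give a short proof of their theorem
over any field. It compares the number of generators of one graded module
with its rank, and treats all dimensions at once.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field, $V=\K^\ell$ with $\ell\geq3$, and $S$ is the
ring of polynomials on $V$. We consider a central arrangement $\A$ in $V$
together with a distinguished hyperplane $H_0\in\A$.

By a theorem of Ziegler \cite{Z}, freeness passes from $\A$ to its
multirestriction $(\A^{H_0},m^{H_0})$. Yoshinaga found two conditions under
which it passes back: a numerical one for $\ell=3$ \cite{Y2}, and local
freeness along $H_0$ for $\ell\geq4$ \cite{Y1}. Schulze \cite{Sc} extended
the numerical criterion to $\ell=4$ and to tame cases. Abe and Yoshinaga
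\cite{AY} then showed that, in every dimension, it is enough to compare the
second coefficients $b_2$ and $\sigma_2$ of the characteristic polynomials
of the deconing and of the multirestriction. Their proof is an induction on
$\ell$ which relies on both of Yoshinaga's criteria. The first criterion
comes from the Solomon--Terao formula, or from Chern classes of bundles on
the plane, and the second from the cohomology of reflexive sheaves; see the
survey \cite{Y3}.

Our aim is to prove the theorem of \cite{AY} without these criteria, without
sheaves and without induction. Logarithmic derivations form the kernel of an
explicit map, and we study its cokernel $M$ instead. Let $z$ be an equation
of $H_0$. Then $M$ is a finitely generated module over a polynomial subring
$P[z]\subset S$, and Nakayama's lemma gives
$$
(\text{minimal number of generators of }M)\ \geq\ \rank_P M/zM\ \geq\
\rank_{P[z]}M .
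$$
The two ranks are $E-\sigma_2$ and $E-b_2$ for one and the same integer $E$.
The first inequality is an equality exactly when the multirestriction is
free, and the two ends are equal exactly when $\A$ is free. The theorem
follows. Besides Nakayama's lemma, the algebraic input is the
Auslander--Buchsbaum formula.

Several ingredients have earlier sources. The module $N(\B,m)$ of
\S\ref{sec:coker} and its behaviour under localization are due to Brandt and
Terao \cite{BT} for simple arrangements, and to DiPasquale \cite{D} for
multiarrangements. It is denoted by $D_2$ in \cite{D}, where it enters a
complex whose cohomology detects freeness. The presentation in Lemma
\ref{lem:free} goes back to the work of Billera and Rose on splines
\cite{BR}, and the lemma is an analogue of Terao's characterization of
freeness by the Cohen--Macaulay property of the Jacobian ring \cite{T1}.
Testing that property by counting generators over a Noether normalization is
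classical; see \cite{BH}. The summation over flats in the proof of Theorem
\ref{thm:main} (2) is taken from \cite{AY}. Our contribution is the module
$M$, which joins the cokernels for $\A$ and for its multirestriction, and the
resulting proof.

The plan is as follows. In \S\ref{sec:chi} we fix notation and list the facts
that we quote. In \S\ref{sec:coker} we prove two lemmas on cokernels, and in
\S\ref{sec:M} we apply them to $M$. The theorem is stated and proved in
\S\ref{sec:main}. In \S\ref{sec:related} we recover Yoshinaga's formula for
the cokernel of the restriction map.

\section{Characteristic polynomials}
\label{sec:chi}

\subsection{Simple arrangements}

We write $L_k(\A)$ for the set of flats of codimension $k$, and $\A_X$ for
the set of hyperplanes of $\A$ containing $X$. Let $H_0=\{z=0\}$. The
deconing $\dhA$ is the affine arrangement cut out by $\A\setminus\{H_0\}$ on
$\{z=1\}$. Its characteristic polynomial is
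$$
\chi(\dhA,t)=\frac{\chi(\A,t)}{t-1}
=\sum_k(-1)^kb_k(\dhA)\,t^{\ell-1-k}.
$$
The codimension two flats of $\dhA$ correspond to the elements of
$$
L_2^\circ(\A)=\{Y\in L_2(\A)\mid Y\not\subset H_0\},
$$
and the M\"obius function takes the value $|\A_Y|-1$ at $Y$. Therefore
\begin{equation}
\label{eq:b2}
b_2(\dhA)=\sum_{Y\in L_2^\circ(\A)}(|\A_Y|-1).
\end{equation}

\subsection{Multiarrangements}

Let $\B$ be a central arrangement in a space $W$ of dimension $n\geq2$ with
polynomial ring $R$, and let $m:\B\to\Z_{>0}$. Choose an equation $\alpha_H$
for each $H\in\B$. The multiarrangement $(\B,m)$ is \emph{free} if
$$
D(\B,m)=\{\theta\in\Der R\mid
\theta(\alpha_H)\in(\alpha_H^{m(H)})\text{ for all }H\in\B\}
$$
is a free $R$-module. The polynomial degrees of a homogeneous basis are then
its \emph{exponents}. We omit $m$ from the notation when $m\equiv1$, and we
put $m_X=m|_{\B_X}$.

For $X\in L_2(\B)$, the multiarrangement $(\B_X,m_X)$ has rank two. It is
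therefore free, with exponents $(e_1(X),e_2(X),0,\dots,0)$ satisfying
\begin{equation}
\label{eq:sum}
e_1(X)+e_2(X)=\sum_{H\in\B_X}m(H);
\end{equation}
see \cite{Z}. When $m\equiv1$, the two exponents are $1$ and $|\B_X|-1$.

Abe, Terao and Wakefield \cite{ATW} defined the characteristic polynomial
$\chi((\B,m),t)=\sum_k(-1)^k\sigma_k(\B,m)\,t^{n-k}$ by means of Hilbert
series. We do not need the definition itself. The coefficient $\sigma_2$
enters only through the formula
\begin{equation}
\label{eq:s2}
\sigma_2(\B,m)=\sum_{X\in L_2(\B)}e_1(X)e_2(X)
\end{equation}
of \cite[Theorem 3.3, Corollary 4.4]{ATW}. The following factorization
theorems are used once, for the implication (i)$\Rightarrow$(ii) of Theorem
\ref{thm:main}.

\begin{prop}[{\cite{T2}, \cite[Theorem 4.137]{OT}, \cite[Theorem 4.1]{ATW}}]
\label{prop:fact}
The characteristic polynomial of a free arrangement, or of a free
multiarrangement, with exponents $(d_1,\dots,d_n)$ is
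$\prod_{i=1}^n(t-d_i)$.
\end{prop}

The \emph{multirestriction} of $\A$ to $H_0$ is the arrangement
$\A^{H_0}=\{H\cap H_0\mid H\in\A,\ H\neq H_0\}$ in $H_0$, with multiplicity
$m^{H_0}(Z)=|\{H\in\A\mid H\cap H_0=Z\}|$.

Flats, freeness, exponents and characteristic polynomials are unchanged by a
field extension. We may and do assume that $\K$ is infinite.

\section{Freeness via cokernels}
\label{sec:coker}

Let $(\B,m)$ be as above. Define a graded $R$-module $N(\B,m)$ by the exact
sequence
\begin{equation}
\label{eq:N}
0\to D(\B,m)\to\Der R\xrightarrow{\ \varphi\ }
\bigoplus_{H\in\B}R/(\alpha_H^{m(H)})\to N(\B,m)\to0,
\end{equation}
where $\varphi(\theta)=(\theta(\alpha_H))_H$. For a prime $\p\subset R$, let
$X=X(\p)$ be the intersection of the $H\in\B$ with $\alpha_H\in\p$. The
summands belonging to the other hyperplanes vanish at $\p$, and $\varphi$ is
surjective when there is at most one hyperplane. Hence
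\begin{equation}
\label{eq:local}
N(\B,m)_\p=N(\B_X,m_X)_\p,\quad\text{which is zero if }\codim X\leq1.
\end{equation}

Choose linear coordinates $x_1,x_2,y_1,\dots,y_{n-2}$ on $W$. Let $U$ be the
plane $\{y=0\}$, let $P=\K[y]$, and let $F$ be the fraction field of $P$. The
rank of a $P$-module $N$ is $\rank_PN=\dim_F(N\otimes_PF)$. For
$X\in L_2(\B)$ put
$$
\nu(X)=\sum_{\{H,H'\}\subset\B_X}m(H)m(H')-e_1(X)e_2(X),
$$
where the sum runs over unordered pairs of distinct hyperplanes.

\begin{lemma}
\label{lem:rank}
We have
$$
\rank_PN(\B,m)=\sum_{X\in L_2(\B),\ X\cap U=0}\nu(X).
$$
If $X\cap U=0$ for all $X\in L_2(\B)$, then $N(\B,m)$ is finitely generated
over $P$.
\end{lemma}

\begin{proof}
Write $N=N(\B,m)$. For $X\in L_2(\B)$, let $N_X$ be the cokernel module of
the multiarrangement that $(\B_X,m_X)$ induces on the plane $W/X$. By
\eqref{eq:N}, its Hilbert series is
$$
\frac{t^{e_1}+t^{e_2}-2+\sum_{H\in\B_X}(1-t^{m(H)})}{(1-t)^2},
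\qquad e_i=e_i(X).
$$
By \eqref{eq:sum} the numerator and its derivative vanish at $t=1$. So the
series is a polynomial, and its value at $t=1$ is
$$
\dim_\K N_X=\frac12\Bigl(e_1^2+e_2^2-\sum_{H\in\B_X}m(H)^2\Bigr)=\nu(X).
$$
The last equality comes from squaring \eqref{eq:sum}.

Now $N\otimes_PF$ is a finitely generated module over $R\otimes_PF$, whose
primes correspond to the primes $\p$ of $R$ with $\p\cap P=0$. Take such a
$\p$ with $N_\p\neq0$, and let $X=X(\p)$. The linear forms vanishing on $X$
lie in $\p$, so they meet the span of the $y_i$ only in $0$. Since
$\codim X\geq2$ by \eqref{eq:local}, it follows that $\codim X=2$ and
$X\cap U=0$. Thus $\p$ contains the ideal $I(X)$ of one of the flats in the
sum.

For any flat $X$ in the sum, write $I(X)=(u_1,u_2)$ with linear forms $u_i$.
Then $R=P[u_1,u_2]$, so $I(X)$ generates a maximal ideal of
$R\otimes_PF=F[u_1,u_2]$. Hence $N\otimes_PF$ is supported on these finitely
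many maximal ideals, and it is the direct sum of its localizations at them.
In the coordinates $u,y$ we have $N(\B_X,m_X)=N_X\otimes_\K P$, and $N_X$ is
killed by a power of $(u_1,u_2)$. By \eqref{eq:local}, the localization at
$I(X)$ is therefore $N_X\otimes_\K F$, of dimension $\nu(X)$. This proves the
formula.

Finally, by \eqref{eq:local}, a prime in the support of $N/(y)N$ contains
$(y)+I(X)$ for some $X\in L_2(\B)$. If $X\cap U=0$, this is the homogeneous
maximal ideal. So under the last hypothesis $N/(y)N$ is finite dimensional,
and the graded Nakayama lemma applies.
\end{proof}

\begin{lemma}
\label{lem:free}
Let $q_1,\dots,q_b\in R$ be nonzero and homogeneous, and let
$$
0\to D\to R^a\xrightarrow{\ \varphi\ }\bigoplus_{i=1}^bR/(q_i)\to N\to0
$$
be an exact sequence of graded $R$-modules with $N$ finitely generated over
$P$. Then $D$ is free over $R$ if and only if $N$ is free over $P$. This
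happens if and only if $\dim_\K N/(y)N=\rank_PN$.
\end{lemma}

\begin{proof}
Lift $\varphi$ to $\tilde\varphi:R^a\to R^b$. The map
$$
R^a\oplus R^b\to R^b,\qquad
(\theta,f)\mapsto\tilde\varphi(\theta)-(q_1f_1,\dots,q_bf_b)
$$
has cokernel $N$, and its kernel is isomorphic to $D$. So $D$ is free if and
only if $\pdim_RN\leq2$. We may assume $N\neq0$. Since $N/(y)N$ is finite
dimensional, the radical of $(y)+\Ann N$ is the homogeneous maximal ideal of
$R$. Hence $N$ has the same depth over $P$ as over $R$. The graded form of
the Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH}, applied over both
rings, gives
$$
\pdim_RN=n-\depth N=\pdim_PN+2 .
$$
This proves the first assertion. For the second, $N$ is minimally generated
over $P$ by $g=\dim_\K N/(y)N$ elements. The kernel of the corresponding
surjection $P^g\to N$ is torsion free of rank $g-\rank_PN$. It vanishes
exactly when $g=\rank_PN$.
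\end{proof}

\section{A cokernel module along $H_0$}
\label{sec:M}

From now on $(\B,m)$ denotes the multirestriction $(\A^{H_0},m^{H_0})$. As
$\K$ is infinite, there is a plane $U\subset H_0$ with $X\cap U=0$ for all
$X\in L_2(\B)$. Choose coordinates $x_1,x_2,y_1,\dots,y_{\ell-3},z$ on $V$
such that $H_0=\{z=0\}$ and $U=\{y=0,\ z=0\}$, and put
$$
R=\K[x_1,x_2,y],\qquad S=R[z],\qquad P=\K[y],\qquad T=P[z].
$$
For $\ell=3$ this means $U=H_0$, $P=\K$ and $T=\K[z]$.

Fix an equation $\alpha_Z\in R$ for each $Z\in\B$. The $m(Z)$ hyperplanes
$H\in\A$ with $H\cap H_0=Z$ have equations $\alpha_H=\alpha_Z+c_Hz$ with
distinct $c_H\in\K$. Let $Q_Z$ be the product of these equations. Let
$\Der_0S\simeq S^{\ell-1}$ be the module of derivations killing $z$, and let
$D_0(\A)=D(\A)\cap\Der_0S$. For $\theta\in\Der_0S$ we have
$\theta(\alpha_H)=\theta(\alpha_Z)$, so $\theta\in D_0(\A)$ if and only if
$Q_Z$ divides $\theta(\alpha_Z)$ for every $Z$. We define $M$ by the exact
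sequence
\begin{equation}
\label{eq:M}
0\to D_0(\A)\to\Der_0S\xrightarrow{\ \psi\ }
\bigoplus_{Z\in\B}S/(Q_Z)\to M\to0,
\end{equation}
where $\psi(\theta)=(\theta(\alpha_Z))_Z$. Let $\theta_E$ be the Euler
derivation. Subtracting $(\theta(z)/z)\theta_E$ from $\theta\in D(\A)$ shows
that $D(\A)=S\theta_E\oplus D_0(\A)$. Thus $\A$ is free if and only if
$D_0(\A)$ is free. Finally, set
$$
E=\sum_{\{Z,Z'\}\subset\B}m(Z)m(Z').
$$
This is the number of pairs of non-parallel hyperplanes in $\dhA$.

\begin{prop}
\label{prop:M}
The module $M$ is finitely generated over $T$, and $M/zM\simeq N(\B,m)$.
Moreover
$$
\rank_PM/zM=E-\sigma_2(\B,m),\qquad\rank_TM=E-b_2(\dhA).
$$
\end{prop}

\begin{proof}
Modulo $z$, the polynomial $Q_Z$ becomes $\alpha_Z^{m(Z)}$ and $\psi$ becomes
the map $\varphi$ of \eqref{eq:N}. Hence $M/zM\simeq N(\B,m)$. By Lemma
\ref{lem:rank} this is finitely generated over $P$, so $M$ is finitely
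generated over $T$ by the graded Nakayama lemma. Each pair
$\{Z,Z'\}\subset\B$ lies in $\B_X$ for exactly one $X\in L_2(\B)$. Therefore
Lemma \ref{lem:rank} and \eqref{eq:s2} give the first rank.

Next invert $z$, and compare $\psi$ with the map $\varphi$ for the simple
arrangement $\A$. Any two factors of $Q_Z$ now differ by a unit, so $S/(Q_Z)$
becomes the direct sum of the $S/(\alpha_H)$ with $H\cap H_0=Z$. The summand
$S/(z)$ belonging to $H_0$ becomes zero. The module $\Der S$ becomes the sum
of $\Der_0S$ and $S\theta_E$, and $\varphi(\theta_E)=0$. Thus
$M[z^{-1}]\simeq N(\A)[z^{-1}]$, and $\rank_TM=\rank_TN(\A)$.

We apply Lemma \ref{lem:rank} to $\A$, the plane $U\subset V$ and the ring
$T$. Let $Y\in L_2(\A)$. If $Y\subset H_0$, then $Y\cap U\neq0$ for dimension
reasons. If $Y\not\subset H_0$, then $Y\cap H_0\in L_2(\B)$, so $Y\cap U=0$.
Hence
$$
\rank_TM=\sum_{Y\in L_2^\circ(\A)}
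\left(\binom{|\A_Y|}{2}-(|\A_Y|-1)\right).
$$
The binomial coefficients count each non-parallel pair of $\dhA$ once, so
they add up to $E$. The remaining terms give $-b_2(\dhA)$ by \eqref{eq:b2}.
\end{proof}

\section{Main result}
\label{sec:main}

\begin{theorem}[Abe--Yoshinaga {\cite[Theorem 5.1]{AY}}]
\label{thm:main}
Let $\K$ be any field, $\A$ a central arrangement in $\K^\ell$ with
$\ell\geq3$, and $H_0\in\A$.
\begin{itemize}
\item[(1)] We have $b_2(\dhA)\geq\sigma_2(\A^{H_0},m^{H_0})$.
\item[(2)] Equality holds in {\rm(1)} exactly when $\A_X$ is free for every
$X\in L_3(\A)$ contained in $H_0$.
\item[(3)] If $(\A^{H_0},m^{H_0})$ is free, these four conditions are
equivalent:
\begin{itemize}
\item[(i)] $\A$ is free;
\item[(ii)] $\chi(\dhA,t)=\chi((\A^{H_0},m^{H_0}),t)$;
\item[(iii)] $b_2(\dhA)=\sigma_2(\A^{H_0},m^{H_0})$;
\item[(iv)] $\A_X$ is free for every $X\in L_3(\A)$ contained in $H_0$.
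\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Put $\delta(\A)=b_2(\dhA)-\sigma_2(\B,m)$ and $g=\dim_\K M/(y,z)M$. Then
\begin{equation}
\label{eq:chain}
g\ \geq\ \rank_PM/zM\ \geq\ \rank_TM .
\end{equation}
The first inequality holds because $M/zM$ is generated over $P$ by $g$
elements. For the second, localize $T$ at the prime $(z)$. The residue field
is the fraction field of $P$, so by Nakayama's lemma $M_{(z)}$ is generated
by $\rank_PM/zM$ elements.

By Proposition \ref{prop:M}, the difference of the two ranks in
\eqref{eq:chain} is $\delta(\A)$. This proves (1). Lemma \ref{lem:free} for
the sequence \eqref{eq:N} says that $(\B,m)$ is free if and only if
$g=\rank_PM/zM$. The same lemma for the sequence \eqref{eq:M}, with the rings
$T\subset S$, says that $\A$ is free if and only if $g=\rank_TM$. So
\eqref{eq:chain} gives
\begin{equation}
\label{eq:key}
\A\text{ is free}\iff(\B,m)\text{ is free and }\delta(\A)=0.
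\end{equation}
This contains (i)$\Leftrightarrow$(iii).

We turn to (2). The flats $X\in L_3(\A)$ contained in $H_0$ are the elements
of $L_2(\B)$. For such an $X$, the multirestriction of $\A_X$ is
$(\B_X,m_X)$, which has rank two and is free. By (1) and \eqref{eq:key} for
$\A_X$, we have $\delta(\A_X)\geq0$, with equality if and only if $\A_X$ is
free. Each $Y\in L_2^\circ(\A)$ contains exactly one $X\in L_2(\B)$, namely
$Y\cap H_0$, and then $(\A_X)_Y=\A_Y$. Hence \eqref{eq:b2} and \eqref{eq:s2}
give
$$
\delta(\A)=\sum_{X\in L_2(\B)}\delta(\A_X).
$$
This proves (2), and with it (iii)$\Leftrightarrow$(iv).

As (ii)$\Rightarrow$(iii) is trivial, only (i)$\Rightarrow$(ii) remains. If
$\A$ is free, then $M$ is free over $T$, so $z$ is a nonzerodivisor on $M$.
It is also a nonzerodivisor on $\bigoplus S/(Q_Z)$, hence on the image of
$\psi$. So \eqref{eq:M} stays exact modulo $z$, and
$D_0(\A)/zD_0(\A)\simeq D(\B,m)$ as graded modules. Thus, if $(\B,m)$ has
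exponents $(d_1,\dots,d_{\ell-1})$, then $\A$ has exponents
$(1,d_1,\dots,d_{\ell-1})$. By Proposition \ref{prop:fact}, both sides of
(ii) equal $\prod_i(t-d_i)$.
\end{proof}

Either inequality in \eqref{eq:chain} can be strict while the other is an
equality.

\begin{example}
For the arrangement $x_1x_2(x_1+x_2-cz)z$ in $\K^3$ we have
$M\simeq\K[z]/(cz)$. The three numbers in \eqref{eq:chain} are $1,1,1$ if
$c=0$, and $1,1,0$ if $c\neq0$. So the multirestriction is always free, and
$\A$ is free only for $c=0$.

The arrangement $u(u-z)v(v-z)w(u+v+w)(u-v+w)z$ in $\C^4$ is considered in
\cite{AY}. It has $E=19$ and $b_2=\sigma_2=18$, so both ranks are $1$. The
degree zero part of $M$ has dimension $5-3=2$, so $g\geq2$. Hence neither
$\A$ nor its multirestriction is free.
\end{example}

\section{A related result}
\label{sec:related}

The module $M$ also describes the cokernel of Ziegler's restriction map
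$D_0(\A)\to D(\B,m)$, $\theta\mapsto\theta|_{z=0}$. The second assertion
below is Yoshinaga's formula from \cite{Y2}. Neither assertion was used
above.

\begin{prop}
The cokernel of the restriction map is isomorphic to
$\{f\in M\mid zf=0\}$, up to a shift of degree. For $\ell=3$ its dimension is
$b_2(\dhA)-\sigma_2(\B,m)$.
\end{prop}

\begin{proof}
Let $G=\bigoplus S/(Q_Z)$ and let $J\subset G$ be the image of $\psi$. Then
$J/zJ$ is the quotient of $\Der R$ by the image of $D_0(\A)$, while $D(\B,m)$
is the kernel of $\Der R\to G/zG$. So the cokernel in question is the kernel
of $J/zJ\to G/zG$. Since $z$ is a nonzerodivisor on $G$, the snake lemma for
multiplication by $z$ on $0\to J\to G\to M\to0$ identifies this kernel with
$\{f\in M\mid zf=0\}$.

For $\ell=3$, the graded $\K[z]$-module $M$ is a direct sum of a free module
and some number $s$ of modules $\K[z]/(z^k)$ with $k\geq1$. The kernel of $z$
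has dimension $s$, and $s=\dim_\K M/zM-\rank_{\K[z]}M$. Proposition
\ref{prop:M} completes the proof.
\end{proof}

\end{document}
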